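\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\rd}{rd}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bS}{\mathbb S}
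\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{On the triangulated classification of module spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring spectrum whose homotopy ring is concentrated in degrees divisible by $N$ and has graded global dimension $d$. We prove that the homotopy category of $R$-modules is triangulated equivalent to the derived category of $\pi_*R$ whenever $d<N$. This was known for $d\leq N-2$. The remaining case contains integral complex $K$-theory, so the derived category of $KU$ and the bootstrap category of $C^*$-algebras are algebraic. The bound is optimal: for every $d\geq N$ there are examples with no equivalence even of the underlying categories. For connective $K$-theory, where $d=N=2$, we still obtain an equivalence of the homotopy categories of bounded below modules.
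\end{abstract}

\maketitle

\section{Introduction}
\setcounter{subsection}{1}

Bousfield \cite{B85} classified $K$-local spectra at an odd prime by algebraic invariants, and Wolbert \cite{W98} carried the method over to module spectra. Franke \cite{F96} proposed that such classifications come from equivalences of categories. For modules the setting is the following. A graded ring is called \emph{$N$-sparse} if it vanishes in all degrees not divisible by $N$. Given a ring spectrum $R$ such that $\pi_*R$ is $N$-sparse and of (right) graded global dimension $d$, one compares the homotopy category $\D(R)$ of $R$-modules with the derived category $\D(\pi_*R)$ of differential graded $\pi_*R$-modules.

In \cite{P12} Patchkoria constructed Franke's functor $\D(\pi_*R)\to\D(R)$ for $d<N$. He proved that it is an equivalence if $d=1$, and also if $d=2$ and $N\geq4$, and left open whether it is triangulated. He later obtained triangulated equivalences for $d=1$, $N\geq4$ \cite{P17a} and for $d=2$, $N\geq5$ \cite{P17b}.

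The strongest result so far is due to Patchkoria and Pstr\k{a}gowski. Write $h_k\C$ for the homotopy $k$-category of an $\infty$-category $\C$, and $H\pi_*R$ for the Eilenberg--MacLane ring spectrum of $\pi_*R$. They prove \cite[Theorem 8.2]{PP26} that
\[
h_{N-d}\Mod_R\simeq h_{N-d}\Mod_{H\pi_*R}\qquad\text{if } d<N.
\]
The homotopy $2$-category determines the distinguished triangles, so this gives a triangulated equivalence if $d\leq N-2$.

Two questions remain. The first is whether there is a triangulated equivalence when $d=N-1$. This is the case of $KU$, for which the answer is known after localizing at an odd prime, while the integral and $2$-local problems are posed in \cite{P17a}. The second is whether the range can be enlarged. We answer both. Let $[n]$ denote the poset $0<1<\dots<n$.

\begin{theo}\label{main}
Let $R$ be a ring spectrum such that $\pi_*R$ is $N$-sparse and has graded global dimension $d<N$. Then the following hold.

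{\rm (i)} There is a triangulated equivalence $\Phi\colon\D(R)\to\D(\pi_*R)$ with $H_*\circ\Phi\cong\pi_*$.

{\rm (ii)} For every $n\geq0$ there is an equivalence
\[
h_{N-d}\Fun([n],\Mod_R)\simeq h_{N-d}\Fun([n],\Mod_{H\pi_*R}).
\]
On homotopy categories it is compatible with $\Phi$ under evaluation at the vertices and under passage to the cofibres of the structure maps.
\end{theo}

The case $N=2$, $d=1$ settles the problem of \cite{P17a}, as well as a question of Bentmann \cite{Be13} and Mahanta \cite{Ma14}.

\begin{coro}\label{KU}
The categories $\D(KU)$ and $\D(\Z[u^{\pm1}])$, $|u|=2$, are triangulated equivalent. Consequently $\D(KU)$ and the bootstrap category of separable $C^*$-algebras are algebraic triangulated categories.
\end{coro}

The next theorem shows that the bounds in \ref{main}, and hence the bound in \cite{PP26}, cannot be improved.

\begin{theo}\label{sharp}
Let $p$ be a prime and $1\leq d\leq N$. There is a ring spectrum $R$ such that $\pi_*R$ is an $N$-sparse $\Fp$-algebra of graded global dimension $d$, and $h_{N-d+1}\Mod_R$ is not equivalent to $h_{N-d+1}\Mod_B$ for any $H\Fp$-algebra $B$. This applies in particular to $B=H\pi_*R$.
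\end{theo}

\begin{coro}\label{iff}
For integers $N\geq1$ and $d\geq0$ the following are equivalent.

{\rm (i)} $d<N$.

{\rm (ii)} $\D(R)$ and $\D(\pi_*R)$ are triangulated equivalent for every ring spectrum $R$ with $\pi_*R$ $N$-sparse of graded global dimension $d$.

{\rm (iii)} $\D(R)$ and $\D(\pi_*R)$ are equivalent as categories for every such $R$.
\end{coro}

For special homotopy rings one can still gain a dimension. Let $\Mod^+_R$ denote the $\infty$-category of bounded below $R$-modules.

\begin{theo}\label{poly}
Suppose that $\pi_*R=S[u]$, where $S=\pi_0R$ has right global dimension $e$ and $u$ is a central polynomial generator of degree $N>e$. Then there is an equivalence
\[
h_{N-e}\Mod^+_R\simeq h_{N-e}\Mod^+_{H\pi_*R}
\]
which commutes with $\pi_*$ and with suspension. In particular, the homotopy category of bounded below $ku$-modules is equivalent to the bounded below part of $\D(\Z[u])$.
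\end{theo}

Here $d=e+1$, so $d=N$ is allowed. For $ku$ we do not know whether this equivalence is triangulated, nor whether it extends to unbounded modules.

Our proofs use neither Franke's functor nor the results of \cite{PP26}, and we do not compare $\Phi^{-1}$ with that functor. We map one category of filtered modules to both $\Mod_R$ and $\Mod_{H\pi_*R}$. Viewing $R$ and $H\pi_*R$ as the generic and special fibre of the Whitehead filtration is a known idea; it underlies Barkan's work on monoidal algebraicity \cite{Ba23}, and it is closely related to the deformations of \cite{PP26}. The obstacle to preserving triangles is that arrows of graded modules have global dimension $d+1$. We avoid this loss by resolving an arrow together with its cofibre, as Meyer and Nest do in filtrated $K$-theory \cite{MN12}. The resulting generators are no longer $N$-sparse. The main new point is that they can nevertheless be compared, once they are placed in suitable \emph{fractional} filtration degrees.

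Section \ref{prel} contains a comparison lemma and the facts about diagrams that we need. In Section \ref{constr} we construct $\Phi$ and prove \ref{main}, in a form with no hypothesis on the global dimension. Section \ref{appl} extends the triangulated equivalence to the general setting of Franke's conjecture and gives examples. Theorems \ref{sharp} and \ref{poly} are proved in Section \ref{boundary}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
We work with stable $\infty$-categories \cite{HA}. A ring spectrum is an $\mathbb E_1$-algebra in spectra, for instance a symmetric ring spectrum, and modules are right modules. By \cite{S07} we identify $\D(H\pi_*R)$ with $\D(\pi_*R)$. We write $\map(X,Y)$ for the mapping spectrum and $[X,Y]$ for its $\pi_0$. For a set $\mathcal S$ of objects, $\Add\mathcal S$ is the full subcategory of retracts of direct sums of objects of $\mathcal S$.

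The mapping spaces of $h_k\C$ are the $(k-1)$-truncations of those of $\C$. Thus an exact functor induces an equivalence on $h_k$ between two full subcategories if it is essentially surjective and bijective on $\pi_j\map$ for $0\leq j<k$.

We use the following standard facts without comment. Every projective graded $\pi_*R$-module is the homotopy of an $R$-module. If $\pi_*Q$ is projective, then $Q\in\Add\{\Sigma^mR\}_{m\in\Z}$ and $[Q,X]=\Hom_{\pi_*R}(\pi_*Q,\pi_*X)$ for all $X$.

\subsection{Resolutions and a comparison lemma}

\begin{defi}\label{res}
Let $\cP$ be a full subcategory of a stable $\infty$-category, containing $0$ and closed under equivalences. Put $\Res_0\cP=\cP$. For $d\geq1$, an object $X$ lies in $\Res_d\cP$ if there is a cofibre sequence $Y\to P\to X$ such that $P\in\cP$, $Y\in\Res_{d-1}\cP$, and $[Q,Y]\to[Q,P]$ is injective for all $Q\in\cP$.
\end{defi}

We have $\Res_{d-1}\cP\subseteq\Res_d\cP$. If $\cP$ is closed under $\Sigma^{\pm1}$, then the last condition says that $[Q,P]\to[Q,X]$ is surjective for all $Q\in\cP$.

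Let $\rho\colon\F\to\C$ be an exact functor. We call a pair $(X,Z)$ of objects of $\F$ \emph{$c$-good} if
\[
\pi_j\map(X,Z)\longrightarrow\pi_j\map(\rho X,\rho Z)
\]
is bijective for $0\leq j<c$ and surjective for $j=c$. The next lemma is a cell induction of a kind familiar from weight structures \cite{Bo10}.

\begin{lem}\label{compare}
Let $\rho\colon\F\to\C$ be a colimit preserving functor of presentable stable $\infty$-categories. Let $\mathcal S$ be a set of compact objects of $\F$ whose images are compact and closed, up to equivalence, under $\Sigma^{\pm1}$. Suppose that for all $g,g'\in\mathcal S$ the spectrum $\map(g,g')$ is connective and the pair $(g,g')$ is $N$-good. Put $\G=\Add\mathcal S$ and $\cP=\Add\rho\mathcal S$, and let $0\leq d<N$.

{\rm (i)} If $0\leq c\leq d$, $X\in\Res_c\G$ and $Z\in\Res_d\G$, then $(X,Z)$ is $(N-c)$-good.

{\rm (ii)} The functor $\rho$ induces an equivalence $h_{N-d}\Res_d\G\to h_{N-d}\Res_d\cP$.
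\end{lem}

\begin{proof}
By compactness the hypothesis on pairs extends to all $g,g'\in\G$. Hence $h_1\G\to h_1\cP$ is fully faithful. It is essentially surjective because idempotents split in $h_1\F$.

We first show by induction on $d$ that, for $g\in\G$ and $Z\in\Res_d\G$, the spectrum $\map(g,Z)$ is connective, $(g,Z)$ is $N$-good, and $\rho Z\in\Res_d\cP$. Given connectivity, $N$-goodness means that
\[
F(Z)=\fib\big(\map(g,Z)\to\tau_{\geq0}\map(\rho g,\rho Z)\big)
\]
is $N$-connective. Choose $Y\to g'\to Z$ as in \ref{res}. Then $\map(g,Z)$ is a cofibre of connective spectra, so it is connective. Since $N\geq1$, the inductive hypothesis shows that $[Q,\rho Y]\to[Q,\rho g']$ is injective for all $Q\in\cP$. Thus $\rho Z\in\Res_d\cP$, and $[\rho g,\rho g']\to[\rho g,\rho Z]$ is surjective. By this surjectivity, $\tau_{\geq0}\map(\rho g,\rho(-))$ takes $Y\to g'\to Z$ to a cofibre sequence. So $F(Z)$ is the cofibre of $F(Y)\to F(g')$, and it is $N$-connective.

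This proves (i) for $c=0$. For $c\geq1$ choose $Y\to g\to X$ as in \ref{res}. For $j\geq0$ consider the exact sequence
\[
\pi_{j+1}\map(g,Z)\to\pi_{j+1}\map(Y,Z)\to\pi_j\map(X,Z)\to\pi_j\map(g,Z)\to\pi_j\map(Y,Z)
\]
and its analogue in $\C$. The pair $(g,Z)$ is $N$-good, and $(Y,Z)$ is $(N-c+1)$-good by induction. The five lemma gives bijectivity in the middle for $j<N-c$, and surjectivity for $j=N-c$.

For (ii) it remains to prove essential surjectivity. We show by induction on $c\leq d$ that every $X\in\Res_c\cP$ comes from $\Res_c\G$. Choose $Y\to P\to X$ as in \ref{res}, with $Y=\rho\wt Y$, $\wt Y\in\Res_{c-1}\G$, and $P=\rho g$, $g\in\G$. By (i) the first map lifts to $\wt Y\to g$, and the lift is injective on $[g',-]$ for all $g'\in\G$. Its cofibre lies in $\Res_c\G$ and is sent to $X$.
\end{proof}

\subsection{Interval diagrams}\label{intervals}
For $0\leq i\leq j\leq n$ let $\bS_{ij}\in\Fun([n],\Sp)$ be the diagram which is the sphere spectrum at $i,\dots,j$, with identity maps, and zero elsewhere. Let $\N_n$ be the set of all $\Sigma^m\bS_{ij}$, $m\in\Z$. For a diagram $X\colon[n]\to\C$ in a stable $\infty$-category put $X_{-1}=X_{n+1}=0$ and
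\[
X(a)=\Sigma^{-m}\fib(X_i\to X_{j+1}),\qquad a=\Sigma^m\bS_{ij}.
\]
Since $\bS_{in}$ corepresents evaluation at $i$ and $\bS_{ij}=\bS_{in}/\bS_{j+1,n}$, we have
\[
\map(a\otimes C,X)\simeq\map(C,X(a)),\qquad C\in\C.
\]
In particular $X(a)$ is contravariantly functorial in $a$. It commutes with exact functors in $\C$. Borrowing a term from stability conditions \cite{Br07}, we define the \emph{phase} of $a$ by
\[
\phi(\Sigma^m\bS_{ij})=m-\frac{i+j}{n+2}.
\]

\begin{lem}\label{phase}
For $a,b\in\N_n$, the spectrum $\map(a,b)$ is either zero or a sphere of dimension $\lfloor\phi(b)-\phi(a)\rfloor$.
\end{lem}

\begin{proof}
We may assume that $a=\bS_{ij}$ and $b=\bS_{kl}$. Then $\map(a,b)=\fib(b_i\to b_{j+1})$, which is nonzero in exactly two cases. If $k\leq i\leq l\leq j$, it is $\bS$, and $0\leq(i+j)-(k+l)\leq j-k\leq n$. If $i<k\leq j+1\leq l$, it is $\Sigma^{-1}\bS$, and $0<(k+l)-(i+j)\leq l-i+1\leq n+1$. So $\phi(b)-\phi(a)$ lies in $[0,1)$ in the first case and in $(-1,0)$ in the second.
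\end{proof}

\begin{defi}\label{dim}
Let $R$ be a ring spectrum. A diagram $X\colon[n]\to\Mod_R$ has \emph{dimension at most $d$} if the graded modules
\[
c_{ij}X=\coker(\pi_*X_i\to\pi_*X_j),\qquad -1\leq i<j\leq n,
\]
have projective dimension at most $d$. These diagrams form the full subcategory $\C_n^d(R)$.
\end{defi}

If $\pi_*R$ has graded global dimension $d$, then $\C^d_n(R)$ contains all diagrams. The case $d=0$ of the following proposition is a version for spectra of the interval decomposition of persistence modules; compare \cite{LH23}.

\begin{prop}\label{split}
Let $\cP_n=\Add\{a\otimes R\}_{a\in\N_n}$. Then $\Res_d\cP_n=\C^d_n(R)$.
\end{prop}

\begin{proof}
Every diagram $X$ fits into a cofibre sequence $Y\to P\to X$ with $P\in\cP_n$ and $\pi_*P(a)\to\pi_*X(a)$ surjective for all $a$. For any such sequence, the long exact sequences of the maps $Y_i\to Y_j$, $P_i\to P_j$ and $X_i\to X_j$ form a short exact sequence of acyclic complexes. Such a sequence stays exact on cycles. Hence
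\[
0\to c_{ij}Y\to c_{ij}P\to c_{ij}X\to0
\]
is exact, and its middle term is projective. For $d\geq1$ it follows that $X\in\C_n^d(R)$ if and only if $Y\in\C_n^{d-1}(R)$. So it suffices to show that every $X\in\C^0_n(R)$ lies in $\cP_n$.

Suppose that $X_i=0$ for $i<s$. We show by descending induction on $s$ that $X$ is a sum of diagrams $\bS_{ij}\otimes Q$ with $i\geq s$ and $\pi_*Q$ projective. The case $s=n+1$ is trivial. For $s\leq j\leq n+1$ let $Z_j=\ker(\pi_*X_s\to\pi_*X_j)$. The image of $\pi_*X_s$ in $\pi_*X_j$ is the kernel of a surjection of projectives, so it is projective. Therefore the submodules
\[
0=Z_s\subseteq Z_{s+1}\subseteq\dots\subseteq Z_{n+1}=\pi_*X_s
\]
are direct summands. Choose $R$-modules $Q_j$ with $Z_{j+1}=Z_j\oplus\pi_*Q_j$. The inclusion of $\pi_*Q_j$ lifts to a map $Q_j\to\fib(X_s\to X_{j+1})$. These maps give
\[
X'=\bigoplus_{j=s}^n\bS_{sj}\otimes Q_j\longrightarrow X,
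\]
which identifies $\pi_*X'_l$ with the image of $\pi_*X_s\to\pi_*X_l$ for $l\geq s$. The cofibre $X''$ vanishes at the vertices $\leq s$, and $c_{il}X''=c_{\max(i,s),l}X$ for $l>s$. By induction $X''$ is a sum of diagrams $\bS_{ij}\otimes Q$ with $i>s$.

On such a summand, the connecting map $X''\to\Sigma X'$ is given by a homomorphism
\[
\pi_*Q\to\pi_*\fib(\Sigma X'_i\to\Sigma X'_{j+1}).
\]
The target injects into $\pi_*\Sigma X'_i$, because $\pi_*X'_i\to\pi_*X'_{j+1}$ is surjective. The connecting map is zero on homotopy at every vertex, so the homomorphism vanishes. Hence $X\simeq X'\oplus X''$.
\end{proof}

\subsection{Filtered modules}\label{filtered}
Let $\Gamma$ be a totally ordered abelian group. A filtered spectrum is a functor $X\colon\Gamma^{op}\to\Sp$, $s\mapsto X^s$. Filtered spectra are symmetric monoidal under Day convolution, and the colimit functor $X\mapsto|X|$ is symmetric monoidal.

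Let $G$ be a filtered ring spectrum and $\F$ the $\infty$-category of filtered $G$-modules. The colimit gives a colimit preserving functor $|-|\colon\F\to\Mod_{|G|}$. For $\lambda\in\Gamma$ the shift $X\sh\lambda$ is defined by $X\sh\lambda^s=X^{s-\lambda}$. There are natural maps $X\sh\lambda\to X\sh{\lambda'}$ for $\lambda\leq\lambda'$, and canonical equivalences $|X\sh\lambda|\simeq|X|$ compatible with these maps and with iterated shifts. The module $G\sh\lambda$ is compact, and $\map(G\sh\lambda,X)\simeq X^\lambda$.

If $A=(A_q)_{q\in N\Z}$ is a graded ring spectrum and $\omega\colon N\Z\to\Gamma$ is a homomorphism, then left Kan extension along $\omega$ gives a filtered ring spectrum $G$ with
\begin{equation}\label{kan}
G^s=\bigoplus_{\omega(q)\geq s}A_q,\qquad |G|=\bigoplus_qA_q.
\end{equation}

\section{The comparison functor}\label{constr}

\subsection{Formulation of the general result}
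In this section $R$ is a ring spectrum with $N$-sparse homotopy ring, and $0\leq d<N$. Nothing is assumed about the global dimension. We put $R_1=R$ and $R_0=H\pi_*R$.

\begin{theo}\label{general}
There are equivalences
\[
\Phi_n\colon h_{N-d}\,\C_n^d(R_1)\longrightarrow h_{N-d}\,\C_n^d(R_0),\qquad n\geq0,
\]
with the following properties, where $\Phi$ is the functor induced by $\Phi_0$ on homotopy categories.

{\rm (i)} There are natural isomorphisms $\pi_*\Phi\cong\pi_*$ of graded $\pi_*R$-modules and $\Phi\Sigma\cong\Sigma\Phi$.

{\rm (ii)} For $X\in h_1\C^d_n(R)$ and $a\in\N_n$, the module $X(a)$ has dimension at most $d$, and there is a natural isomorphism $\Phi(X(a))\cong(\Phi_nX)(a)$. These isomorphisms commute with the maps induced by any $a\to b$ with $\phi(a)\leq\phi(b)$.

{\rm (iii)} The functor $\Phi$ preserves every distinguished triangle whose first map, regarded as a diagram on $[1]$, has dimension at most $d$.
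\end{theo}

\begin{coro}\label{wide}
Let $\B$ be a class of graded $\pi_*R$-modules of projective dimension at most $d<N$, closed under shifts, kernels, cokernels and extensions. Let $\D_\B(R)$ and $\D_\B(\pi_*R)$ consist of the objects whose homotopy, respectively homology, lies in $\B$. Then $\Phi$ restricts to a triangulated equivalence $\D_\B(R)\to\D_\B(\pi_*R)$.
\end{coro}

\begin{proof}
These are triangulated subcategories, and all their morphisms have dimension at most $d$. By \ref{general} (i) the functor $\Phi$ restricts to an equivalence between them, and by (iii) it is exact.
\end{proof}

Theorem \ref{main} follows: for (i) let $\B$ consist of all modules, and for (ii) apply \ref{general} (ii) to $a=\bS_{in}$ and $a=\Sigma^{-1}\bS_{i,j-1}$.

\subsection{The Rees ring}\label{rees}
Consider $N\Z$-graded spectra $(A_q)$. Those for which every $A_q$ is $q$-connective form the connective part of a $t$-structure. This part contains the unit and is closed under tensor products, and the heart is monoidally equivalent to $N\Z$-graded abelian groups. Hence connective covers of algebras, and truncations of connective algebras, are again algebras \cite[\S2.2.1]{HA}. The direct sum functor to spectra is monoidal, and its right adjoint is the constant functor.

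Let $A$ be the connective cover of the constant graded ring spectrum on $R$, and let $\wt R$ be its direct sum:
\[
A_q=\tau_{\geq q}R,\qquad \wt R=\bigoplus_{q\in N\Z}\tau_{\geq q}R.
\]
The counit gives a ring map $\wt R\to R_1$. Since $\pi_*R$ is $N$-sparse, the truncation of $A$ is the algebra in the heart which corresponds to $\pi_*R$. The ring spectrum $H\pi_*R$ is the direct sum of this algebra, as one sees by grading the complex $\pi_*R$ by degree. So we also have a ring map $\wt R\to R_0$.

For $x\in\pi_mR$ and $r\geq0$, write $xt^r$ for the copy of $x$ in $\pi_mA_{m-rN}$. Then
\begin{equation}\label{t}
\pi_*\wt R=(\pi_*R)[t],\quad\text{and $\wt R\to R_\ve$ induces $t\mapsto\ve$ for $\ve\in\{0,1\}$.}
\end{equation}

\subsection{Construction of $\Phi_n$}
Take $\Gamma=\mathbb R$ and let $\omega$ be the inclusion. Then \eqref{kan} gives the filtered ring spectrum
\[
G^s=\bigoplus_{q\in N\Z,\ q\geq s}\tau_{\geq q}R,\qquad |G|=\wt R.
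\]
Note that $G^s=G^{\lceil s\rceil}$. Let $\F$ be the $\infty$-category of filtered $G$-modules, and define
\[
\rho_\ve\colon\F\to\Mod_{R_\ve},\qquad \rho_\ve X=|X|\otimes_{\wt R}R_\ve,\qquad \ve\in\{0,1\}.
\]
We apply these functors vertexwise to diagrams. For $a\in\N_n$ consider the compact object
\[
g_a=a\otimes G\sh{\phi(a)}\in\Fun([n],\F).
\]
It satisfies $\rho_\ve g_a\simeq a\otimes R_\ve$ and $\map(g_a,X)\simeq X(a)^{\phi(a)}$.

\begin{prop}\label{good}
For $a,b\in\N_n$ the spectrum $\map(g_a,g_b)$ is connective, and the pair $(g_a,g_b)$ is $N$-good for both $\rho_0$ and $\rho_1$.
\end{prop}

\begin{proof}
The map induced by $\rho_\ve$ is
\[
\map(a,b)\otimes G^{\phi(a)-\phi(b)}\longrightarrow\map(a,b)\otimes R_\ve.
\]
If $\map(a,b)=0$, there is nothing to prove. Otherwise put $m=\lfloor\phi(b)-\phi(a)\rfloor$. Then $\lceil\phi(a)-\phi(b)\rceil=-m$, so by \ref{phase} the map is $\Sigma^mG^{-m}\to\Sigma^mR_\ve$. Its source is connective. The group $\pi_j\Sigma^mG^{-m}$ is spanned by the classes $xt^r$ with $x\in\pi_{j-m}R$ and $j-m-rN\geq-m$, that is, $rN\leq j$. By \eqref{t} the map is surjective on $\pi_j$ for all $j\geq0$. For $0\leq j<N$ only $r=0$ occurs, so it is bijective.
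\end{proof}

Put $\E_n=\Res_d\Add\{g_a\}_{a\in\N_n}$. This subcategory does not depend on $\ve$. By \ref{compare}, \ref{split} and \ref{good}, both functors
\begin{equation}\label{zigzag}
h_{N-d}\,\C^d_n(R_1)\xleftarrow{\ \rho_1\ }h_{N-d}\,\E_n\xrightarrow{\ \rho_0\ }h_{N-d}\,\C^d_n(R_0)
\end{equation}
are equivalences. We define $\Phi_n=\rho_0\circ\rho_1^{-1}$ and fix an isomorphism $\Phi_n\rho_1\cong\rho_0$.

Let $T\colon\F\to\F$ be the exact autoequivalence $TX=\Sigma X\sh1$. The generators for $n=0$ are the modules $T^mG$, $m\in\Z$. Hence $T$ restricts to an autoequivalence of $\E_0$. There is a canonical equivalence $|TX|\simeq\Sigma|X|$, and therefore $\rho_\ve T\simeq\Sigma\rho_\ve$.

\subsection{Rounding}
The vertices of a diagram in $\E_n$ need not lie in $\E_0$, because their cells have fractional filtration. We now correct this.

Let $\F'\subseteq\F$ be the localizing subcategory generated by the modules $G\sh m$, $m\in\Z$. Its objects are constant on every interval $(m-1,m]$, since this holds for the generators. Let $\rd$ be the right adjoint of the inclusion. The counit $\rd X\to X$ is an equivalence in all integral filtration degrees. Thus $(\rd X)^s\simeq X^{\lceil s\rceil}$, the functor $\rd$ preserves colimits, and $|\rd X|\simeq|X|$. Since $\F'$ is invariant under $\sh{\pm1}$, the functor $\rd$ and its counit commute with this shift. The natural map $G\sh{\lfloor\lambda\rfloor}\to G\sh\lambda$ is an equivalence in integral degrees, so
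\begin{equation}\label{floor}
\rd(G\sh\lambda)\simeq G\sh{\lfloor\lambda\rfloor}.
\end{equation}

For $\lambda\in\mathbb R$ put
\[
X\{\lambda\}=\rd(X\sh{-\lambda}),\qquad\text{so that}\quad X\{\lambda\}^s=X^{\lceil s\rceil+\lambda}.
\]
There are natural maps $X\{\lambda\}\to X\{\lambda'\}$ for $\lambda\geq\lambda'$, and natural equivalences $X\{\lambda-1\}\simeq X\{\lambda\}\sh1$. Under the canonical equivalences $|X\{\lambda\}|\simeq|X|$, both induce the identity of $|X|$. For $a\in\N_n$ define
\[
e_a\colon\Fun([n],\F)\to\F,\qquad e_aX=X(a)\{\phi(a)\}.
\]

\begin{lem}\label{ea}
The functor $e_a$ sends $\E_n$ to $\E_0$.
\end{lem}

\begin{proof}
It is exact and preserves sums. By \eqref{floor} and \ref{phase},
\[
e_ag_b\simeq\map(a,b)\otimes G\sh m,\qquad m=\lfloor\phi(b)-\phi(a)\rfloor,
\]
is zero or $T^mG$. Moreover, for every $Y$ and every $m\in\Z$,
\[
[T^mG,e_aY]=\pi_m\big(Y(a)^{m+\phi(a)}\big)=[g_{\Sigma^ma},Y].
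\]
So $e_a$ preserves the injectivity condition in \ref{res}, and the claim follows by induction on $d$.
\end{proof}

\subsection{Proof of \ref{general}}
(i) For $X\in\F$, the sum $\bigoplus_m\pi_m(X^m)$ is a graded module over $\bigoplus_m\pi_m(G^m)=\pi_*R$, and the natural maps $\pi_m(X^m)\to\pi_m\rho_\ve X$ are $\pi_*R$-linear. Since $\pi_m(X^m)=[T^mG,X]$, they are bijective for $X\in\E_0$ by \ref{compare} (i). This gives $\pi_*\Phi\cong\pi_*$. On $h_1\E_0$ we have
\begin{equation}\label{susp}
\Phi\Sigma\rho_1\cong\Phi\rho_1T\cong\rho_0T\cong\Sigma\rho_0\cong\Sigma\Phi\rho_1.
\end{equation}
As $\rho_1$ is an equivalence, this defines the isomorphism $\Phi\Sigma\cong\Sigma\Phi$.

(ii) We have $|e_aX|\simeq|X|(a)$, and hence $\rho_\ve e_aX\simeq(\rho_\ve X)(a)$. For $X\in\E_n$, Lemma \ref{ea} shows that $(\rho_1X)(a)$ has dimension at most $d$, and it gives natural isomorphisms
\[
\Phi\big((\rho_1X)(a)\big)\cong\Phi\rho_1e_aX\cong\rho_0e_aX\cong(\rho_0X)(a)\cong(\Phi_n\rho_1X)(a).
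\]
A map $\alpha\colon a\to b$ with $\phi(a)\leq\phi(b)$ induces a natural map
\[
e_bX=X(b)\{\phi(b)\}\to X(a)\{\phi(b)\}\to X(a)\{\phi(a)\}=e_aX
\]
whose colimit is $|X|(\alpha)$. So the isomorphisms commute with $\alpha$.

(iii) By \eqref{zigzag} for $n=1$, the first map of the given triangle is isomorphic to $\rho_1X$ for some $X=(X_0\to X_1)\in\E_1$. Let $C$ be the cofibre of $X_0\to X_1$ in $\F$. The objects $X_0$, $X_1$ and $C$ are the values $X(a)$ at $\bS_{01}$, $\bS_{11}$ and $\Sigma^{-1}\bS_{00}$. These have phases $-\frac13$, $-\frac23$ and $-1$. The distinguished triangle $X_0\to X_1\to C\to\Sigma X_0$ therefore gives a sequence
\begin{equation}\label{triangle}
X_0\{-\tfrac13\}\longrightarrow X_1\{-\tfrac23\}\longrightarrow C\{-1\}\longrightarrow\Sigma X_0\{-\tfrac43\}\simeq T\big(X_0\{-\tfrac13\}\big),
\end{equation}
which lies in $h_1\E_0$ by \ref{ea}.

Apply $|-|$ and use $|T(-)|\simeq\Sigma|-|$ on the last term. The result is isomorphic to the distinguished triangle $|X_0|\to|X_1|\to|C|\to\Sigma|X_0|$ of $\wt R$-modules. Extension of scalars is exact, so both $\rho_1$ and $\rho_0$ send \eqref{triangle} to distinguished triangles. The image under $\rho_1$ is isomorphic to the given triangle, because their first maps are isomorphic. By the definition \eqref{susp} of the suspension isomorphism, $\Phi$ takes this image to a triangle isomorphic to the image under $\rho_0$. \qed

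\section{Further consequences and examples}\label{appl}

\subsection{Franke's general setting}
We recall the terminology of \cite{PP26}. Let $\A$ be an abelian category with enough injectives and an autoequivalence $[1]$. A \emph{splitting of order $N$} is a decomposition $\A\simeq\prod_{i\in\Z/N}\A_i$ with $\A_i[1]\subseteq\A_{i+1}$. A \emph{homology theory} on a stable $\infty$-category $\C$ is a homological functor $H\colon\C\to\A$ with an isomorphism $H\Sigma\cong[1]H$. It is \emph{adapted} if every injective $I$ is of the form $HP_I$, in such a way that $[X,P_I]\to\Hom(HX,I)$ is bijective for all $X$.

\begin{theo}\label{franke}
Suppose that $\A$ has a splitting of order $N$ and cohomological dimension $d<N$. If $\C$ and $\C'$ admit conservative adapted homology theories with values in $\A$, then $h_1\C$ and $h_1\C'$ are triangulated equivalent.
\end{theo}

An equivalence of categories is provided by \cite{PP26}; what is new is that it can be chosen triangulated when $d=N-1$.

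\begin{proof}
Passing to opposite categories, we replace injectives by projectives. Enlarging the universe, we assume that all categories are small. Let $I$ and $J$ range over the projectives of $\A_0$. Put $P=\bigoplus_IP_I$ in $\operatorname{Ind}(\C)$ and $R=\End(P)$. Then
\[
\pi_mR=\prod_I\bigoplus_J\Hom(I[m],J).
\]
This graded ring is $N$-sparse and depends only on $\A$, $[1]$ and the splitting. The exact functor $F=\map(P,-)\colon\C\to\Mod_R$ satisfies $\pi_*F\cong UH$, where
\[
U(M)_m=\prod_I\Hom(I[m],M).
\]

The functor $U$ is exact and sends $I$ to a direct summand of $\pi_*R$, with $\Hom(UI,UM)=\Hom(I,M)$. Every projective of $\A$ is a finite sum of shifts of objects $I$. So $U$ preserves projectives, and projective presentations show that it is fully faithful. Its essential image $\B$ is therefore closed under shifts, kernels and cokernels, and consists of modules of projective dimension at most $d$. By the horseshoe lemma $\B$ is closed under extensions.

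If $HX$ is projective, then $X$ is a finite sum of shifts of objects $P_I$, because $H$ is conservative. In general such a sum maps to $X$ by an $H$-epimorphism, and passing to the fibre lowers the projective dimension. Hence $\C$ lies in the thick subcategory generated by $P$, on which $F$ is fully faithful. The same induction in $\Mod_R$ shows that every $R$-module with homotopy in $\B$ lies in the essential image of $F$. By \ref{wide} we get triangulated equivalences
\[
h_1\C\simeq\D_\B(R)\simeq\D_\B(\pi_*R).
\]
The last category is the same for $\C$ and $\C'$.
\end{proof}

\subsection{Examples}

\begin{exmp}[Complex $K$-theory]
The ring $\pi_*KU=\Z[u^{\pm1}]$ is $2$-sparse of graded global dimension $1$, so \ref{main} applies. The bootstrap category is equivalent to a full triangulated subcategory of $\D(KU)$ \cite{DEKM, Be13}, and full triangulated subcategories of algebraic triangulated categories are algebraic. This proves \ref{KU}. The theorem also applies to $KU_{(2)}$. There is no tensor triangulated equivalence in that case \cite{Ba23}.
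\end{exmp}

\begin{exmp}[Chromatic examples]
The rings $\pi_*E(n)$ and $\pi_*BP\langle n\rangle$ are $(2p-2)$-sparse, of graded global dimension $n$ and $n+1$ respectively. The new cases of \ref{main} (i) include $E(2p-3)$ and, for odd $p$, $BP\langle2p-4\rangle$. At $p=3$ these are $E(3)$ and $BP\langle2\rangle$. Another new case is the connective Morava $K$-theory $k(1)$ at $p=2$.
\end{exmp}

\begin{exmp}[Coherent rings]
Suppose that $\pi_*R$ is $N$-sparse and graded right coherent, and that its finitely presented modules have projective dimension less than $N$. Taking these modules for $\B$ in \ref{wide} gives a triangulated equivalence between the compact objects of $\D(R)$ and of $\D(\pi_*R)$. Related equivalences for $A_\infty$-categories appear in \cite{RSV26}.
\end{exmp}

\section{The boundary case}\label{boundary}

\subsection{Proof of \ref{sharp} and \ref{iff}}
Put $k=N-d$. We construct a module whose endomorphism ring spectrum has homotopy only in degrees $0$ and $k$ and is not an $H\Fp$-algebra. The use of topological Hochschild cohomology to distinguish ring spectra follows \cite{DS07}, and the gluing is modelled on the Auslander type resolutions of \cite{KL15}. We identify rings with their Eilenberg--MacLane spectra. All bimodules are taken over the sphere spectrum.

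Let $K=\Fp$ if $k$ is even and $K=\Fp(x)$ if $k$ is odd. B\"okstedt's theorem states that $\THH_*(\Fp)$ is polynomial on a generator of degree $2$ (see \cite{KN22}). Since $\Fp[x]=\Fp\otimes\bS[x]$ and $\THH$ commutes with localization, we also have $\THH_*(\Fp(x))=\THH_*(\Fp)\otimes\Omega^*_{\Fp(x)}$, which is nonzero in every degree $\geq0$. In both cases
\begin{equation}\label{thh}
[K,\Sigma^{k+2}K]_{K\text{-}K}=\Hom_K(\THH_{k+2}(K),K)\neq0.
\end{equation}

Let $\Lambda$ be the path algebra over $K$ of the linearly oriented quiver with $d$ vertices, modulo all paths of length two. Number its simple modules $L_1,\dots,L_d$ so that $L_d$ is projective and the projective cover of $L_i$ has radical $L_{i+1}$ for $i<d$. Then $L_i$ has projective dimension $d-i$, and
\[
\map_\Lambda(L_1,L_d)\simeq\Sigma^{1-d}K.
\]
This is an equivalence of $K$-$K$-bimodules, since a bimodule with only one homotopy group is determined by that group and its two actions. By adjunction and \eqref{thh},
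\[
[L_1,\Sigma^{N+1}L_d]_{K\text{-}\Lambda}\cong[K,\Sigma^{k+2}K]_{K\text{-}K}\neq0.
\]
Choose a nonzero element $\delta$ of this group. It defines a cofibre sequence of $K$-$\Lambda$-bimodules
\begin{equation}\label{V}
\Sigma^NL_d\longrightarrow V\longrightarrow L_1\xrightarrow{\ \delta\ }\Sigma^{N+1}L_d.
\end{equation}

Let $\T$ be the presentable stable $\infty$-category of triples
\[
(U,W,\mu),\qquad U\in\Mod_K,\quad W\in\Mod_\Lambda,\quad \mu\colon U\otimes_KV\to W.
\]
The mapping spectrum from $(U,W,\mu)$ to $(U',W',\mu')$ is the fibre of
\begin{equation}\label{maps}
\map_K(U,U')\oplus\map_\Lambda(W,W')\longrightarrow\map_\Lambda(U\otimes_KV,W').
\end{equation}
The objects $(K,V,\mathrm{id})$ and $(0,\Lambda,0)$ corepresent $U$ and $W$, so their sum is a compact generator. Let $R$ be its endomorphism ring spectrum. Then $\T\simeq\Mod_R$ by \cite{SS03}, and
\[
\pi_*R=\begin{pmatrix}K&\pi_*V\\0&\Lambda\end{pmatrix},\qquad \pi_*V=L_1\oplus L_d[N].
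\]
This is a finite dimensional $N$-sparse $K$-algebra. Up to shift, its simple modules are the $L_i$, with unchanged projective dimensions, and one further module $L_0$. The projective cover of $L_0$ has radical $\pi_*V$, so $L_0$ has projective dimension $d$. Hence $\pi_*R$ has graded global dimension $d$.

Since $\Ext_\Lambda^{N+1}(L_1,L_d)=0$, the sequence \eqref{V} splits as a sequence of $\Lambda$-modules. Let $\mu\colon V\to\Sigma^NL_d$ be a $\Lambda$-linear retraction, and put
\[
X=(K,\Sigma^NL_d,\mu),\qquad E=\End(X).
\]
In \eqref{maps} the target splits as $\End_\Lambda(\Sigma^NL_d)\oplus\Sigma^{k+1}K$, and the second summand of the source maps by the identity onto the first summand of the target. So there is a fibre sequence
\begin{equation}\label{E}
\Sigma^kK\longrightarrow E\xrightarrow{\ \eta\ }K,
\end{equation}
where $\eta$ is the ring map given by the action on the first component of $X$.

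\begin{lem}\label{nosection}
The ring spectrum $E$ admits no $H\Fp$-algebra structure.
\end{lem}

\begin{proof}
Suppose that it does. We claim that there is a ring map $\sigma\colon K\to E$ such that $\eta\sigma$ is the identity on $\pi_0$. If $K=\Fp$, take the unit. If $K=\Fp(x)$, then $k>0$ and $\eta$ identifies $\pi_0E$ with $K$. Since $\Fp[x]$ is the free $H\Fp$-algebra on one generator, there is a ring map $\Fp[x]\to E$ sending $x$ to $x$. It sends nonzero polynomials to units, so it extends to the localization $K$ \cite[\S7.2.3]{HA}.

Through $\sigma$, the object $X$ becomes a left $K$-module in $\T$. Its first component is then a $K$-$K$-bimodule whose only homotopy group is $K$, with the standard actions. So it is the standard bimodule $K$. Therefore $\mu$ refines to a map of $K$-$\Lambda$-bimodules $V\to W$, where $W$ has underlying $\Lambda$-module $\Sigma^NL_d$. The composite $\Sigma^NL_d\to V\to W$ is a bimodule map and an equivalence. Thus \eqref{V} splits as a sequence of bimodules, which contradicts $\delta\neq0$.
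\end{proof}

Now suppose that $h_{k+1}\Mod_R\simeq h_{k+1}\Mod_B$ for an $H\Fp$-algebra $B$, and let $X'$ correspond to $X$. Additive $\infty$-categories are canonically enriched in connective spectra \cite{GGN15}. For the homotopy $(k+1)$-category of a stable $\infty$-category, this enrichment is $\tau_{\leq k}\tau_{\geq0}\map$. By \eqref{E} we get an equivalence of ring spectra
\[
E\simeq\tau_{\leq k}\tau_{\geq0}\End_B(X').
\]
The right hand side is an $H\Fp$-algebra, contrary to \ref{nosection}. This proves \ref{sharp}.

In \ref{iff}, the implication (i)$\Rightarrow$(ii) is \ref{main}, and (ii)$\Rightarrow$(iii) is trivial. Let $d\geq N$, and let $R$ be the example above of global dimension $N$. Then $k=0$, and $E$ is a ring of order $p^2$ which is not an $\Fp$-algebra. So $E=\Z/p^2$. Let $R'$ be the product of $R$ with an ordinary $\Fp$-algebra of global dimension $d$. Then $\pi_*R'$ is $N$-sparse of graded global dimension $d$, and $\D(R')$ has an object with endomorphism ring $\Z/p^2$. All morphisms of $\D(\pi_*R')$ are annihilated by $p$, so (iii) fails. \qed

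\subsection{Technical lemmas}
From now on $\pi_*R=S[u]$ as in \ref{poly}. For $1\leq m<\infty$ let $R/u^m$ be the cofibre of $u^m\colon\Sigma^{mN}R\to R$, and put $R/u^\infty=R$. Let
\[
\cP(R)=\Add\{\Sigma^iR/u^m\mid i\in\Z,\ 1\leq m\leq\infty\}.
\]
The first lemma adapts the decomposition of bounded below graded modules over a polynomial ring \cite{We85}.

\begin{lem}\label{webb}
Every bounded below $R$-module lies in $\Res_e\cP(R)$.
\end{lem}

\begin{proof}
For a graded $S[u]$-module $M$ and $0\leq m<\infty$ put $C_m(M)=Mu^m/Mu^{m+1}$. We grade these $S$-modules so that the surjections $u\colon C_m(M)\to C_{m+1}(M)$ have degree zero. Let $C_\infty(M)$ be their colimit.

Let $X$ be bounded below. For each $m$ and each nonzero $x\in\pi_iX$ with $xu^m=0$, choose a map $\Sigma^iR/u^m\to X$ sending the generator to $x$; for $m=\infty$ there is no condition on $x$. Let $P\to X$ be the sum of these maps and $Y$ its fibre. Both $P$ and $Y$ are bounded below. The map $\pi_*P\to\pi_*X$ is surjective, and it is surjective on the kernel and on the cokernel of each $u^m$. Hence it is surjective on $[Q,-]$ for all $Q\in\cP(R)$. Moreover the sequence
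\[
0\to\pi_*Y\to\pi_*P\to\pi_*X\to0
\]
stays exact on the kernels of $u^m$. It therefore stays exact on the images of $u^m$, and after applying $C_m$ for $m\leq\infty$. Each $C_m(\pi_*P)$ is free over $S$. Repeating this step $e$ times, we are reduced to showing that $X\in\cP(R)$ if all the modules $C_m=C_m(\pi_*X)$ are projective over $S$.

In that case the kernels $D_m=\ker(C_0\to C_m)$ are direct summands of $C_0$, with $D_0=0$ and $D_\infty=\bigcup_{m<\infty}D_m$. Choose complements $D_m=D_{m-1}\oplus F_m$ and $C_0=D_\infty\oplus F_\infty$. Then $C_0=\bigoplus_{1\leq m\leq\infty}F_m$. For finite $m$, the module $D_m$ is the image of the kernel of $u^m$ on $\pi_*X$: if $xu^m=yu^{m+1}$, then $x-yu$ lies in that kernel. So we can lift the projective module $F_m$ to this kernel, and $F_\infty$ to $\pi_*X$.

Let $\wt F_m$ be the $R$-module with homotopy $F_m[u]$. Since $u$ is central, $u^m$ defines a self map of $\wt F_m$, whose cofibre $\wt F_m/u^m$ lies in $\cP(R)$; we put $\wt F_\infty/u^\infty=\wt F_\infty$. The lifts give a map $\bigoplus_m\wt F_m/u^m\to X$. On $C_j$, $j<\infty$, it induces the isomorphism $\bigoplus_{m>j}F_m\cong C_0/D_j$. Both sides are bounded below, so their $u$-adic filtrations are finite in each degree. Hence the map is an equivalence.
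\end{proof}

We keep the graded ring spectrum $A$ of \ref{rees}, but change the filtration. Let $\Gamma=\Z\times\Z$ with the lexicographic order, and let $\omega(q)=(q,q)$. Define $G$ by \eqref{kan}, and define $\F$ and $\rho_\ve$ as before. The element $u\in\pi_NA_N$ gives compact modules
\[
Q_m=\operatorname{cofib}\big(u^m\colon\Sigma^{mN}G\sh{\omega(mN)}\to G\big),\qquad Q_\infty=G.
\]
Put $g_{i,m}=\Sigma^iQ_m\sh{(i,0)}$. Then $\rho_\ve g_{i,m}\simeq\Sigma^iR_\ve/u^m$.

\begin{lem}\label{good2}
The spectrum $\map(g_{i,m},g_{j,l})$ is connective, and the pair $(g_{i,m},g_{j,l})$ is $N$-good for both $\rho_0$ and $\rho_1$.
\end{lem}

\begin{proof}
Put $b=i-j$. Let $(M_q)$ be the graded mapping spectrum from $A/u^m$ to $A/u^l$, so that $M_q$ is the fibre of $u^m\colon(A/u^l)_q\to\Sigma^{-mN}(A/u^l)_{q+mN}$ for finite $m$, and is $(A/u^l)_q$ for $m=\infty$. Then
\[
\map(g_{i,m},g_{j,l})\simeq\Sigma^{-b}\bigoplus_{(q,q)\geq(b,0)}M_q.
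\]
We call $q$ \emph{allowed} if it occurs in this sum, that is, if $q>b$ or $q=b\geq0$.

Let $Z$ and $C$ be the kernel and cokernel of $u^m$ on $\pi_*(R/u^l)$. We grade $C$ so that $u^c$ has degree $(c-m)N$. For $m=\infty$ let $Z=\pi_*(R/u^l)$ and $C=0$. Thus $Z$ is concentrated in degrees $\geq0$, and $C$ in degrees $<0$. By \eqref{t} there is an exact sequence
\[
0\to C[t]\to\bigoplus_q\pi_*M_q\to Z[t]\to0.
\]
For $z\in Z_n$ the class $zt^r$ belongs to $\pi_nM_{n-rN}$, and for $y\in C_n$ the class $yt^r$ belongs to $\pi_{n-1}M_{n-rN}$. The same sequence without $t$ computes $\pi_*\map(R_\ve/u^m,R_\ve/u^l)$, and $\rho_\ve$ acts by $t\mapsto\ve$ on the outer terms.

After the shift $\Sigma^{-b}$, the class $zt^r$ has degree $n-b$. If $n-rN$ is allowed, this degree is at least $rN$. Conversely, if $n-b\geq0$, then $n$ is allowed, because $n\geq0$. The class $yt^r$ has degree $n-1-b$. Since $n-rN<0$, the index $n-rN$ is allowed exactly when $n-rN>b$, that is, when this degree is at least $rN$.

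So in both outer terms, every class with $t$-exponent $r$ that occurs has degree at least $rN$, and every class with $r=0$ and nonnegative degree does occur. Hence the mapping spectrum is connective. On both outer terms $t\mapsto\ve$ is bijective in degrees $0,\dots,N-1$ and surjective in degree $N$. The snake lemma gives the same for the middle term.
\end{proof}

\subsection{Proof of \ref{poly}}
Let $\E=\Res_e\Add\{g_{i,m}\}$. By \ref{compare} and \ref{good2} we have equivalences
\[
h_{N-e}\Res_e\cP(R_1)\xleftarrow{\ \rho_1\ }h_{N-e}\,\E\xrightarrow{\ \rho_0\ }h_{N-e}\Res_e\cP(R_0).
\]
For $X\in\E$, Lemma \ref{compare} (i) identifies both $\pi_*\rho_0X$ and $\pi_*\rho_1X$ with $\bigoplus_i\pi_i(X^{(i,0)})$, as modules over $\bigoplus_i\pi_i(G^{(i,0)})=\pi_*R$. The autoequivalence $X\mapsto\Sigma X\sh{(1,0)}$ of $\E$ corresponds to suspension on both sides. So the composite equivalence commutes with $\pi_*$ and with suspension, and in particular it matches the bounded below objects. By \ref{webb}, applied to $R_1$ and to $R_0$, these are all the bounded below modules. For $ku$ take $S=\Z$, $e=1$ and $N=2$. \qed

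\end{document}
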